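\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hstar}{\HH^*}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
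\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Span and fixed points without $\CH$]
      {Span, fixed points and the subcontinua of $\Hstar$, without $\CH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in $\ZFC$ that every non-degenerate subcontinuum of $\Hstar$, and
indeed every non-degenerate continuum that is an $F$-space, has surjective
symmetric span nonzero.

We also construct, in $\ZFC$, a continuum $\II_u$ without the fixed-point
property, and we show that consistently some $\II_u$ does have that property.
\end{abstract}

\maketitle

\section{Introduction}

Lelek's span \cite{L} measures how far apart two points can stay while they
travel over the same part of a continuum. In \cite{HS} Hart and van der Steeg
studied six variants of this notion for $\Hstar$, the \v{C}ech-Stone remainder
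of the half line $\HH=[0,\infty)$, and for its standard subcontinua $\II_u$.
They proved in $\ZFC$ that $\Hstar$ has surjective span nonzero and that
$\II_u$ has span nonzero. Assuming the Continuum Hypothesis ($\CH$) they
showed that every $\II_u$ has a fixed-point free self-map, and they used this
map to prove that all six spans of $\II_u$ and $\Hstar$ are nonzero. They asked
whether the latter can be proved in $\ZFC$, and whether $\ZFC$ yields at least
one $\II_u$ without the fixed-point property \cite[Questions 7.3 and 7.4]{HS}.

We answer both questions and show that $\CH$ plays quite different roles in
them.
\begin{enumerate}
\item In $\ZFC$, all six spans are nonzero for every continuum that contains a
      non-degenerate continuum that is an $F$-space. This covers $\Hstar$ and
      all of its non-degenerate subcontinua (Section~\ref{sec:span}).
\item In $\ZFC$, there is a $u$ such that $\II_u$ lacks the fixed-point
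      property (Section~\ref{sec:nofpp}).
\item It is consistent that there is a $u$ such that $\II_u$ has the
      fixed-point property (Section~\ref{sec:fpp}). So `there is a $u$' in (2)
      cannot be improved to `for all $u$'.
\end{enumerate}

Other themes of \cite{HS} have been taken up elsewhere. Banakh, Bankston,
Raines and Ruitenburg \cite{BBRR} showed that every lattice base of a
non-degenerate continuum is elementarily equivalent to a base of a
non-chainable one. Barto\v{s}ov\'a, Hart, Hoehn and van der Steeg \cite{BHHS}
showed that chainability and span reflect to suitable metric quotients, and
Hoehn \cite{Ho} refuted Lelek's conjecture that span zero implies chainability.
We know of no earlier progress on the two questions above. Our proof of (2)
uses Kunen's method of independent families \cite{K}, and the forcing for (3)
is adapted from Shelah's \cite{Sh2}.

\section{Preliminaries}

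\subsection{Span}

A continuum is a compact connected Hausdorff space. A continuum $X$ has
\emph{surjective symmetric span nonzero}, written $s^*(X)\neq0$, if there is a
subcontinuum $Z$ of $X^2$ that misses the diagonal and satisfies $Z=Z^{-1}$ and
$\pi_1[Z]=X$. The other five spans are obtained by asking less of $Z$. Hence
$s^*(X)\neq0$ implies that all six are nonzero, and also that $X$ is not
chainable \cite[Section 2]{HS}.

We use the \emph{cut-wire theorem}: if $A$ and $B$ are closed in a compact
Hausdorff space $K$ and no subcontinuum of $K$ meets both, then some clopen
subset of $K$ contains $A$ and misses $B$. It has the following well-known
consequence.

\begin{lemma}\label{lem:rect}
Let $F$ be a continuous real-valued function on a rectangle, with $F\le0$ on the
bottom side and $F\ge0$ on the top side. Then $F^{-1}(0)$ contains a continuum
that meets the left side and the right side.
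\end{lemma}

\begin{proof}
If not, then $F^{-1}(0)$ is the union of disjoint closed sets $Z_0$ and $Z_1$,
where $Z_0$ misses the right side and $Z_1$ misses the left side. Take a
continuous $F'$ that is $-1$ on $Z_0$ and on the left side, and $1$ on $Z_1$ and
on the right side. Then $F$ and $F'$ have no common zero, contrary to the
Poincar\'e-Miranda theorem.
\end{proof}

We let $\TT$ be the unit circle and $\eps(t)=\exp(2\pi it)$. A continuous map
$g:Y\to\TT$ is \emph{essential} if there is no continuous $h:Y\to\RR$ with
$g=\eps\circ h$.

\subsection{$F$-spaces}

A Tychonoff space is an \emph{$F$-space} if bounded continuous functions on its
cozero sets extend over the whole space. Closed subspaces of compact $F$-spaces
are $F$-spaces, and so is $\beta S\setminus S$ whenever $S$ is locally compact
and $\sigma$-compact \cite[14.25--14.27]{GJ}.

\subsection{The continuum $\II_u$ and internal sets}

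Let $\II=[0,1]$ and let $u$ be a free ultrafilter on $\omega$. The continuum
$\II_u$ is the fibre over $u$ of the \v{C}ech-Stone extension of the projection
$\omega\times\II\to\omega$. It is an $F$-space and it embeds in $\Hstar$;
see \cite{Ha}.

We write $M$ for the ultrapower $\omega^\omega/u$. An \emph{internal} set,
function, rational number or finite sequence is the class modulo $u$ of a
sequence of ordinary objects of that kind. Rational numbers are coded by
natural numbers, so internal rationals are coded by elements of $M$. We use
\L o\'s's theorem without mention; for example, a non-empty internal subset of
$M$ has a least element.

Let $\cR$ be the lattice of finite unions of closed, possibly degenerate,
subintervals of $\II$ with rational end points, and let $\cR_u$ be its
ultrapower. If $F\in\cR_u$ is represented by $\langle F_n\rangle_n$ we put
$$
\ov F=\II_u\cap\cl_{\beta(\omega\times\II)}\bigcup_n\{n\}\times F_n .
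$$
The following facts are standard; see \cite{Ha}, \cite[Sections 5 and 6]{HS}
and \cite[Section~1]{BHHS}.
\begin{itemize}
\item[(I1)] The map $F\mapsto\ov F$ is a lattice embedding, with
      $\ov\emptyset=\emptyset$ and $\ov\II=\II_u$.
\item[(I2)] Disjoint closed subsets of $\II_u$ are contained in $\ov F$ and
      $\ov{F'}$ respectively, for some disjoint $F,F'\in\cR_u$.
\item[(I3)] If $x\le y$ are internal rationals in $\II$ then $\ov{[x,y]}$ is a
      continuum. If $x=y$ it is a single point, which we also call $x$.
\item[(I4)] A lattice embedding $k:\cR_u\to\cR_u$ that fixes $\emptyset$ and
      $\II$ induces a continuous map $k^*:\II_u\to\II_u$ such that
      $k^*\bigl[\,\ov{k(F)}\,\bigr]\subseteq\ov F$ for all $F$.
\end{itemize}

\section{The spans of $F$-spaces}\label{sec:span}

Everything in this section follows from one criterion, valid for arbitrary
continua.

\begin{theorem}\label{thm:crit}
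If some proper subcontinuum of a continuum $X$ admits an essential map to
$\TT$, then $s^*(X)\neq0$.
\end{theorem}

For comparison, Kato, Koyama and Tymchatyn \cite{KKT} showed that metric
continua of surjective span zero are tree-like, so these have no essential maps
to $\TT$. Symmetric span behaves differently. The dyadic solenoid maps
essentially onto $\TT$ and yet, by a result of Cook reported in \cite{Da}, its
symmetric span is zero. So the word `proper' cannot be omitted.

We first derive the consequences of the theorem. The essential maps come from
the device by which Dowker \cite{Do} mapped $\beta\RR$ essentially onto $\TT$.

\begin{lemma}\label{lem:ess}
Let $X$ be a continuum and $f:X\to\II$ a continuous surjection. Assume that
$\eps\circ(1/f)$ extends from $C=\{x:f(x)>0\}$ to a continuous map
$g:\cl C\to\TT$. Then $g$ is essential on some proper subcontinuum of $X$.
\end{lemma}

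\begin{proof}
As $X$ is connected, the cut-wire theorem gives for each $n\ge3$ a subcontinuum
$Y_n$ with $f[Y_n]=[\frac1n,\frac12]$. These lie in the compact set
$H=\cl C\cap f^{-1}[0,\frac12]$, which is not all of $X$. Let $Y$ be a cluster
point of $\langle Y_n\rangle_n$ in the Vietoris hyperspace of $H$. Then $Y$ is
a proper subcontinuum of $X$.

Suppose $g=\eps\circ h$ on $Y$, with $h$ continuous, and extend $h$ over $H$.
On some open neighbourhood $O$ of $Y$ in $H$ the quotient $g/(\eps\circ h)$ has
positive real part. Using its principal argument to correct $h$ we get a
bounded continuous $h':O\to\RR$ with $g=\eps\circ h'$ on $O$. For infinitely
many $n$ we have $Y_n\subseteq O$. On such a $Y_n$ the function $h'-1/f$ is
integer-valued, hence constant, so $h'$ has oscillation $n-2$ there. This
contradicts the boundedness of $h'$.
\end{proof}

\begin{theorem}\label{thm:Fspace}
If a continuum $X$ contains a non-degenerate continuum that is an $F$-space,
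then $s^*(X)\neq0$.
\end{theorem}

\begin{proof}
Let $X'$ be such a subcontinuum and map it onto $\II$ by some $f$. Since $X'$ is
an $F$-space, Lemma~\ref{lem:ess} applies to it. A proper subcontinuum of $X'$
is a proper subcontinuum of $X$, so Theorem~\ref{thm:crit} applies to $X$.
\end{proof}

\begin{corollary}
All six spans are nonzero for $\Hstar$, for every $\II_u$, and for every
non-degenerate subcontinuum of $\beta S\setminus S$, where $S$ is locally
compact and $\sigma$-compact.\qed
\end{corollary}

\begin{corollary}
If $S$ is a connected Tychonoff space that is not pseudocompact, then
$s^*(\beta S)\neq0$.
\end{corollary}

\begin{proof}
Take a continuous surjection $F:S\to[1,\infty)$ and let $f=\beta(1/F)$. The map
$\beta(\eps\circ F)$ extends $\eps\circ(1/f)$, so Lemma~\ref{lem:ess} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}

The argument is of the mountain-climbing kind. One point runs along a loop that
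winds around the circle and keeps opposite to the other point.

Let $Y$ be a proper subcontinuum of $X$, let $g:Y\to\TT$ be essential and take
$p\in X\setminus Y$. Embed $X$ in a Tychonoff cube $C$ and extend $g$ to a
continuous map $g:C\to\mathbb{C}$ with $g(p)=0$. Put
$$
K^+=\bigl\{(x,y)\in C^2:|g(x)-g(y)|\ge\tfrac14\bigr\}
\qquad\text{and}\qquad K=K^+\cap X^2 .
$$
The set $K$ is compact and symmetric and it misses the diagonal. Let $Z$ be the
component of $K$ that contains $\{p\}\times Y$. We show that $\pi_1[Z]=X$ and
$Z=Z^{-1}$.

If $x\in X\setminus\pi_1[Z]$ then $Z$ has a neighbourhood in $C^2$ that misses
$\{x\}\times C$. If $Z\neq Z^{-1}$ then these two components are disjoint, so
$Z$ has a neighbourhood that is disjoint from its own inverse. Moreover, every
neighbourhood of $Z$ contains a clopen subset of $K$ that contains $Z$. It
therefore suffices to take disjoint open sets $O$ and $O'$ in $C^2$ with
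$Z\subseteq O$ and $K\subseteq O\cup O'$, and to prove that
\begin{equation}\label{eq:goal}
X\subseteq\pi_1[O]\qquad\text{and}\qquad O\cap O^{-1}\neq\emptyset .
\end{equation}

By compactness $X$ has an open neighbourhood $V$ in $C$ such that
$K^+\cap V^2\subseteq O\cup O'$. Since $C$ is locally path-connected we may take
$V$ path-connected. Every connected subset of $K^+\cap V^2$ that meets $O$ is
contained in $O$. Let $W$ be the component of $\{y\in V:|g(y)|>\frac12\}$ that
contains $Y$. Then $\{p\}\times W\subseteq O$.

The map $g/|g|$ is essential on the connected, locally path-connected space $W$,
so it has nonzero winding number along some loop in $W$. This gives a continuous
$\lambda:\RR\to W$ of period $1$, a continuous $\psi:\RR\to\RR$ and an integer
$w\ge1$ such that
$$
g(\lambda(t))=|g(\lambda(t))|\cdot\eps(\psi(t))
\qquad\text{and}\qquad \psi(t+1)=\psi(t)+w .
$$
In particular $\psi(t)\to\pm\infty$ as $t\to\pm\infty$.

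A \emph{track} is a pair of continuous maps $\alpha:[0,b]\to V$ and
$\varphi:[0,b]\to\RR$ such that $\alpha(0)=p$ and such that $g(\alpha(s))$ is
always within distance $\frac14$ of the ray $[0,\infty)\cdot\eps(\varphi(s))$.
Every path $\alpha$ in $V$ that starts at $p$ is part of a track: approximate
$g\circ\alpha$ by a path that avoids $0$ and lift the argument of that path.

\begin{claim}\label{cl:track}
Let $(\alpha,\varphi)$ be a track on $[0,b]$, let $d\in\frac12+\ZZ$, and assume
$\psi(t_1)\ge d+\max\varphi$. Then there is $t\le t_1$ such that
$\psi(t)=\varphi(b)+d$ and $(\alpha(b),\lambda(t))\in O$.
\end{claim}

\begin{proof}
Take $t_0<t_1$ with $\psi(t_0)\le d+\min\varphi$. By Lemma~\ref{lem:rect} there
is a continuum $\Gamma$ in $[0,b]\times[t_0,t_1]$ that meets the sides $s=0$ and
$s=b$, and on which $\psi(t)=\varphi(s)+d$. If $(s,t)\in\Gamma$ then
$g(\lambda(t))$ has modulus more than $\frac12$ and lies on the ray opposite to
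$\eps(\varphi(s))$; hence $(\alpha(s),\lambda(t))\in K^+$. So
$(\alpha\times\lambda)[\Gamma]$ is a connected subset of $K^+\cap V^2$. It meets
$\{p\}\times W$, so it is contained in $O$. Now take a point of $\Gamma$ with
$s=b$.
\end{proof}

Every $x\in X$ is the end point of a track, so the first half of
\eqref{eq:goal} follows.

For the second half take a track $(\alpha,\varphi)$ on $[0,1]$ with
$\alpha(1)=\lambda(1)$. We can arrange that $\varphi(1)=\psi(1)$: let the
approximating path end at $g(\lambda(1))$ and add a suitable integer to
$\varphi$. For $s\ge1$ put $\alpha(s)=\lambda(s)$ and $\varphi(s)=\psi(s)$. The
restriction of $(\alpha,\varphi)$ to any interval $[0,b]$ is then a track.

For $c\in\RR$ let $\tau(c)$ be the least $t$ with $\psi(t)=c$. Note that
$\tau(c+w)=\tau(c)+1$. Take $c_0$ larger than all values of $\varphi$ on $[0,1]$
and all values of $\psi$ on $(-\infty,1]$. If $c\ge c_0$ then $\tau(c)>1$, and
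on $[0,\tau(c)]$ the function $\varphi$ has maximum $\varphi(\tau(c))=c$. Apply
Claim~\ref{cl:track} with $b=\tau(c)$ and $t_1=\tau(c+d)$. The resulting $t$ can
only be $t_1$, so
$$
\bigl(\lambda(\tau(c)),\lambda(\tau(c+d))\bigr)\in O
\qquad\text{for all $c\ge c_0$ and $d\in\tfrac12+\ZZ$.}
$$
Let $x=\lambda(\tau(c_0))$ and $y=\lambda(\tau(c_0+\frac12))$. With $c=c_0$ and
$d=\frac12$ we get $(x,y)\in O$. With $c=c_0+\frac12$ and $d=w-\frac12$ we get
$(y,x)\in O$, because $\lambda(\tau(c_0+w))=\lambda(\tau(c_0)+1)=x$. This
completes the proof of \eqref{eq:goal} and of the theorem.\qed

\section{An $\II_u$ without the fixed-point property}\label{sec:nofpp}

Our map will be induced by an embedding of an ultrapower into itself.

\begin{theorem}\label{thm:embed}
Let $\fA$ be a structure with universe $\omega$, for a countable language that
includes the usual order. There are a free ultrafilter $u$ on $\omega$ and an
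elementary embedding $k:\fA^\omega/u\to\fA^\omega/u$ such that $k(a)>a$ for
some~$a$.
\end{theorem}

This answers the fixed-point question of \cite{HS}.

\begin{theorem}\label{thm:nofpp}
There is a free ultrafilter $u$ on $\omega$ such that $\II_u$ has a fixed-point
free continuous self-map.
\end{theorem}

\begin{proof}
For $a\in\omega$ and $i\in\ZZ/4\ZZ$ let
$$
F_i(a)=\bigl\{t\in\II:at\in[\tfrac i4,\tfrac{i+1}4]+\ZZ\bigr\}.
$$
These four sets belong to $\cR$ and cover $\II$, and
$F_i(a)\cap F_{i+2}(a)=\emptyset$. Identify $\cR$ with $\omega$ by some
bijection. Let $\fA$ consist of the order of $\omega$, the lattice operations of
$\cR$ and the four functions $F_i$. Take $u$, $k$ and $a$ as in
Theorem~\ref{thm:embed} and put $b=k(a)$. Then $k$ is a lattice embedding of
$\cR_u$ that fixes $\emptyset$ and $\II$, and $k(F_i(a))=F_i(b)$.

Since $b\ge a+1$, the formula $s(t)=(at+\frac12)/b$ defines an internal map from
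$\II$ to $\II$, and $s[F_i(a)]\subseteq F_{i+2}(b)$. Represent $s$ by a sequence
of affine self-maps of $\II$. This sequence is a self-map of $\omega\times\II$
whose \v{C}ech-Stone extension restricts to a map $\bar s:\II_u\to\II_u$. By
(I4) the composition $k^*\circ\bar s$ maps $\ov{F_i(a)}$ into $\ov{F_{i+2}(a)}$
for each $i$. By (I1) it has no fixed point.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:embed}}

We follow Kunen's method \cite{K}, with a notion of independence that takes
first-order types into account. By \cite{EK} there are functions
$g_\xi:\omega\to\omega$, for $\xi<\fc$, such that any finitely many of them take
any prescribed values simultaneously at infinitely many $n$.

We use variables $x_\xi$, for $\xi<\fc$. For a formula $\varphi$ let $[\varphi]$
be the set of $n$ such that $\varphi$ holds in $\fA$ when each free $x_\xi$ is
given the value $g_\xi(n)$. For $A\subseteq\fc$, an \emph{$A$-type} is a maximal
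set of formulas, with free variables indexed by $A$, that is finitely
satisfiable in $\fA$. A \emph{state} is a triple $(\cF,A,p)$, where $\cF$ is a
proper filter on $\omega$ that contains the cofinite sets and $p$ is an
$A$-type, such that
\begin{itemize}
\item[(S1)] $[\varphi]\in\cF$ for all $\varphi\in p$; and
\item[(S2)] if $\bar y$ lists the free variables of a formula $\psi$ that are
      not indexed by $A$, and if $\exists\bar y\,\psi\in p$, then $[\psi]$ meets
      every member of $\cF$.
\end{itemize}
By the choice of the $g_\xi$, the cofinite filter, the empty set and the theory
of $\fA$ form a state. The union of an increasing chain of states is a state.
There are two further ways to extend a state $(\cF,A,p)$.

\smallskip
(a) \emph{Let $B$ be finite and let $p'\supseteq p$ be an $(A\cup B)$-type. If
$\cF'$ is generated by $\cF$ and the sets $[\varphi]$ with $\varphi\in p'$, then
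$(\cF',A\cup B,p')$ is a state.}

Indeed, let $\varphi\in p'$ and $\exists\bar z\,\psi\in p'$, where $\bar z$
lists the free variables of $\psi$ not indexed by $A\cup B$. Quantifying
$\varphi\wedge\psi$ existentially over all its free variables not indexed by $A$
gives a member of $p$. So $[\varphi]\cap[\psi]$ meets every member of $\cF$.
This shows that $\cF'$ is proper and that (S2) holds.

\smallskip
(b) \emph{For every $X\subseteq\omega$ there is an extension, with only finitely
many new indices, whose filter contains $X$ or $\omega\setminus X$.}

If $X\cap[\psi]$ meets every member of $\cF$ for each $\psi$ as in (S2), then we
simply add $X$ to $\cF$. Otherwise there is such a $\psi$ for which
$X\cap[\psi]$ misses a member of $\cF$. Extend $p$ to a type that contains
$\psi$ and apply (a). The new filter contains $\omega\setminus X$.

\smallskip
Enumerate $\omega^\omega$ as $\langle f_\alpha:\alpha<\fc\rangle$, with
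$f_0=g_0$. We construct an increasing sequence of states
$(\cF_\alpha,A_\alpha,p_\alpha)$ with $|A_\alpha|\le|\alpha|+\aleph_0$, and
distinct indices $\gamma(\alpha)\in A_\alpha$, such that for every formula
$\varphi$ and all $\beta_1,\dots,\beta_l\le\alpha$
\begin{equation}\label{eq:elem}
\varphi(x_{\gamma(\beta_1)},\dots,x_{\gamma(\beta_l)})\in p_\alpha
\iff
\bigl\{n:\fA\models\varphi(f_{\beta_1}(n),\dots,f_{\beta_l}(n))\bigr\}
\in\cF_\alpha .
\end{equation}

By compactness and the pigeon-hole principle there is a $\{0,1\}$-type $p_0$
that contains $x_0<x_1$ and according to which $x_0$ and $x_1$ satisfy the same
formulas. At stage $0$ apply (a) to this type and put $\gamma(0)=1$.

At a stage $\alpha>0$ take the union of the earlier states. Then apply (b)
$|\alpha|+\aleph_0$ times, to get a state $(\cF,A,p)$ whose filter decides all
the sets on the right-hand side of \eqref{eq:elem}. As $|A|<\fc$ we can choose
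$\gamma(\alpha)\notin A$. Consider the formulas
$\varphi(x_{\gamma(\alpha)},x_{\gamma(\beta_1)},\dots,x_{\gamma(\beta_l)})$,
with all $\beta_i<\alpha$, for which
$$
\bigl\{n:\fA\models\varphi(f_\alpha(n),f_{\beta_1}(n),\dots,f_{\beta_l}(n))
\bigr\}\in\cF .
$$
They are closed under conjunction, and for each of them
$\exists x_{\gamma(\alpha)}\varphi$ belongs to $p$, by the inductive assumption.
So together with $p$ they extend to an $(A\cup\{\gamma(\alpha)\})$-type
$p_\alpha$. An application of (a) finishes the stage.

Let $u=\bigcup_\alpha\cF_\alpha$. This filter decides every set of the form
$f_\alpha^{-1}(0)$, so it is a free ultrafilter. By \eqref{eq:elem} and (S1),
sending the class of $f_\alpha$ to the class of $g_{\gamma(\alpha)}$ is a
well-defined elementary embedding. It sends the class of $g_0$ to the larger
class of $g_1$.\qed

\section{An $\II_u$ with the fixed-point property}\label{sec:fpp}

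We isolate a combinatorial property of $u$. Let $D$ be a partial function from
$M^3$ to $\{0,1\}$, not necessarily internal. An internal set $e\subseteq M$
\emph{serves} an internal finite sequence $c$ of elements of $M$ if
$$
x\in e\iff D(m,t,x)=1
$$
whenever $(m,t,x)\in\dom D$ and $c(m)=t$. Here and below, $c(m)=t$ includes the
assertion that $m$ is less than the length of $c$.

We call $u$ \emph{uniformizing} if the following holds for every such $D$. If
each internal finite sequence is served by some internal set, then there is
$m_0\in M$ such that the restriction of $D$ to $\Omega$ is internal for every
internal set $\Omega\subseteq\{(m,t,x)\in\dom D:m\ge m_0\}$.

\begin{theorem}\label{thm:con}
If\/ $\ZFC$ is consistent then so is $\ZFC$ together with the existence of a
uniformizing free ultrafilter on $\omega$.
\end{theorem}

We postpone the proof and first show what such an ultrafilter does for $\II_u$.

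\begin{theorem}\label{thm:fpp}
If $u$ is uniformizing then $\II_u$ has the fixed-point property.
\end{theorem}

\begin{proof}
\setcounter{claim}{0}
Suppose $f:\II_u\to\II_u$ is continuous and has no fixed points. By compactness
and (I2) there are finitely many pairs $(F_i,F_i')$ of disjoint non-empty members
of $\cR_u$ such that each $y\in\II_u$ satisfies $y\in\ov{F_i}$ and
$f(y)\in\ov{F_i'}$ for some $i$. Choose a positive $N\in M$ such that the
distance between $F_i$ and $F_i'$ exceeds $3/N$ for all $i$. Then
\begin{equation}\label{eq:far}
\text{if $J\in\cR_u$ has diameter at most $3/N$ then }
f\bigl[\,\ov J\,\bigr]\cap\ov J=\emptyset .
\end{equation}

For $m,j\in M$ with $j<N$ let
$$
B_{m,j}=\Bigl[\frac1N\Bigl(j+\frac1{2m+3}\Bigr),\
              \frac1N\Bigl(j+\frac1{2m+2}\Bigr)\Bigr].
$$
These intervals are pairwise disjoint. For $t\in M$ put
$B^1_{m,t}=\bigcup_{j\le t}B_{m,j}$ and $B^0_{m,t}=\bigcup_{j>t}B_{m,j}$, where
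always $j<N$. Define $D(m,t,x)=i$ if $x$ is an internal rational in $\II$ and
$f(x)\in\ov{B^i_{m,t}}$.

Let $c$ be an internal finite sequence. The sets $C_i=\bigcup_mB^i_{m,c(m)}$,
for $i=0,1$, are disjoint members of $\cR_u$. By (I2) there is $F\in\cR_u$ such
that $\ov F$ contains $f^{-1}[\ov{C_1}]$ and misses $f^{-1}[\ov{C_0}]$. The set
of internal rationals in $F$ serves $c$. Since $u$ is uniformizing we obtain
$m_0$ as in the definition.

Fix $m=m_0$ and write $B_j=B_{m,j}$ and $B=\bigcup_jB_j$. Let $z_j$ be the mid
point of $B_j$ and let $C=\{z_j:j<N\}$.

\begin{claim}\label{cl:meet}
$f[\II_u]$ meets $\ov C$.
\end{claim}

If not, then $f[\II_u]\subseteq\ov T$ for some $T\in\cR_u$ that is disjoint from
$C$. The components of $T$ have length at most $1/N$. Take $y\in f[\II_u]$ and
$i$ such that $y\in\ov{F_i}$ and $f(y)\in\ov{F_i'}$. Let $T'$ be the union of
the components of $T$ that meet $F_i$, and $T''$ the union of the others. Then
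$T'\cap F_i'=\emptyset$, so $y\in\ov{T'}$ and $f(y)\in\ov{T''}$. This
disconnects $f[\II_u]$, and the claim is proved.

\smallskip
For $F\in\cR_u$ let $F^\perp\in\cR_u$ be the closure of $\II\setminus F$. The
closed sets $f^{-1}[\ov C]$ and $f^{-1}[\ov{B^\perp}]$ are disjoint. Separate
them as in (I2) and enlarge the first separating set slightly. This gives
$X\in\cR_u$ with
$$
f\bigl[\,\ov X\,\bigr]\subseteq\ov B\qquad\text{and}\qquad
f\bigl[\,\ov{X^\perp}\,\bigr]\cap\ov C=\emptyset .
$$
By Claim~\ref{cl:meet} the set $X$ is not empty. Let $0=x_0<\dots<x_K=1$ be the
internal sequence that consists of $0$, $1$ and the end points of the components
of $X$. Each interval $I_k=[x_k,x_{k+1}]$ is contained in $X$ or in $X^\perp$,
and has an end point in $X$.

Let $P$ be the set of those $x_k$ that belong to $X$. The internal set
$\{m\}\times M\times P$ is contained in $\dom D$, so $D$ is internal on it. For
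$x\in P$ we have $D(m,N-1,x)=1$, so there is a least $j$ with $D(m,j,x)=1$; call
it $\sigma(x)$. The function $\sigma$ is internal, and by (I1) we have
$f(x)\in\ov{B_{\sigma(x)}}$. For $k<K$ let $j_k$ be the value of $\sigma$ at the
leftmost end point of $I_k$ that belongs to $X$, and put
$$
L_k=\II\cap\bigl[(j_k-1)/N,\ (j_k+2)/N\bigr].
$$
The sequence $\langle L_k:k<K\rangle$ is internal.

\begin{claim}\label{cl:L}
$f\bigl[\,\ov{I_k}\,\bigr]\subseteq\ov{L_k}$ for all $k<K$.
\end{claim}

Let $j=j_k$. The continuum $Y=f[\ov{I_k}]$ meets $\ov{B_j}$. If $I_k\subseteq X$
then $Y\subseteq\ov B$, and $\ov{B_j}$ is clopen in $\ov B$, so
$Y\subseteq\ov{B_j}$. Otherwise $Y$ misses $\ov C$. Then for each $z\in C$ it is
contained in $\ov{[0,z]}$ or in $\ov{[z,1]}$, because these two sets cover
$\II_u$ and have only $z$ in common. Applying this to $z_{j-1}$ if $j>0$, and to
$z_{j+1}$ if $j<N-1$, proves the claim.

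\smallskip
By Claim~\ref{cl:L} the point $f(x_k)$ is in $\ov{L_{k-1}}\cap\ov{L_k}$ when
$0<k<K$, so consecutive intervals $L_k$ intersect. Since $x_K=1$ there is a
least $k$ with $\min L_k\le x_{k+1}$. We also have $\max L_k\ge x_k$: this is
trivial if $k=0$, and otherwise $\max L_k\ge\min L_{k-1}>x_k$. So there is an
internal rational $y\in I_k\cap L_k$. Both $y$ and $f(y)$ belong to $\ov{L_k}$,
which contradicts \eqref{eq:far}.
\end{proof}

Together with the $\CH$-result \cite[Theorem 5.2]{HS} this gives the following.

\begin{corollary}
The statement that no $\II_u$ has the fixed-point property is independent
of $\ZFC$.\qed
\end{corollary}

The rest of this section is the proof of Theorem~\ref{thm:con}. The forcing is
a version of Shelah's poset $App$ from \cite[Section 1]{Sh2}; see also
\cite{Sh3}. From there we take the idea of adding $\aleph_3$ Cohen reals
together with a generic name for an ultrafilter, by approximations of size
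$\aleph_1$, while requiring Cohen reals to meet the dense sets of the earlier
ultrapowers. Shelah used this to control isomorphisms. We must deal with maps
that need be neither one-to-one nor onto, and we give a self-contained argument.

\subsection{Good names}

We work over a model $V$ of $\GCH$ and put $\kappa=\omega_3$. Let
$\Sigma=\omega^{<\omega}$. A subset of $\Sigma$ is \emph{open} if it is closed
under extension. It is \emph{dense above} $s$ if every extension of $s$ has an
extension in the set, and \emph{somewhere dense} if it is dense above some $s$.
A set is somewhere dense if and only if it meets every dense open set.

For $A\subseteq\kappa$ let $\PP_A$ be the poset of finite partial functions from
$A\times\omega$ to $\Sigma$. We write $\PP=\PP_\kappa$ and
$\PP^\alpha=\PP_{\kappa\setminus\alpha}$. If $G$ is generic on $\PP$ then
$V_A=V[G\cap\PP_A]$, and $c_\alpha\in\Sigma^\omega$ is the $\alpha$th generic
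sequence.

Unless we say otherwise, a \emph{name} is a $\PP$-name for a subset of $\omega$.
Names that are forced to be equal are identified, and we often specify a name by
its value in $V[G]$. An \emph{$A$-name} is a $\PP_A$-name. Every name is an
$A$-name for some countable $A$, and if $|A|\le\aleph_1$ then there are at most
$\aleph_1$ many $A$-names. The same goes for names of other reals. For a name
$X$ and $r\in\PP$ we let $X/r$ be the name whose value is that of $X$ if
$r\in G$, and $\omega$ otherwise.

Let $X$ be a name, $\alpha<\kappa$ and $r\in\PP^\alpha$. In $V_\alpha$ define
$S_n(X,\alpha,r)$ to be the set of $s\in\Sigma$ for which some extension of $r$
in $\PP^\alpha$ forces `$n\in X$ and $c_\alpha(n)=s$'. We let $X^{\alpha,r}$ be
the $\alpha$-name for
$$
\{n:S_n(X,\alpha,r)\text{ is somewhere dense}\}.
$$
The following properties are immediate from this definition and the product
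structure of $\PP$.
\begin{itemize}
\item[(P1)] If $X\subseteq Y$ is forced then so is
      $X^{\alpha,r}\subseteq Y^{\alpha,r}$.
\item[(P2)] If $Y$ is an $\alpha$-name then
      $(X\cap Y)^{\alpha,r}=X^{\alpha,r}\cap Y$.
\item[(P3)] If $X$ is an $A$-name then $\langle S_n(X,\alpha,r)\rangle_n$ has an
      $(A\cap\alpha)$-name; hence $X^{\alpha,r}$ is an $(A\cap\alpha)$-name.
\item[(P4)] $\omega^{\alpha,r}$ is a cofinite set from $V$.
\end{itemize}

For $\delta\le\kappa$, a $\PP_\delta$-name $U$ for a free ultrafilter of
$V_\delta$ on $\omega$ is \emph{$\delta$-good} if for every $\alpha<\delta$
\begin{itemize}
\item[(G1)] there is a $\PP_\alpha$-name $U_\alpha$ that is forced to equal
      $U\cap V_\alpha$; and
\item[(G2)] it is forced that $\{n:c_\alpha(n)\in D_n\}\in U$ for every sequence
      $\langle D_n\rangle_n\in V_\alpha$ of dense open subsets of $\Sigma$.
\end{itemize}
\emph{Good} means $\kappa$-good. We say that $U$ \emph{contains} a name $X$ if
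$X\in U$ is forced, and that it contains a set of names if it contains each
member.

\begin{lemma}\label{lem:down}
If a good $U$ contains $X$ then it contains every $X^{\alpha,r}$.
\end{lemma}

\begin{proof}
Work in $V_\alpha$. For $n\notin X^{\alpha,r}$ choose a dense open set $D_n$
that misses $S_n(X,\alpha,r)$, and for the other $n$ let $D_n=\Sigma$. Then $r$
forces $X\cap\{n:c_\alpha(n)\in D_n\}\subseteq X^{\alpha,r}$, so it forces
$X^{\alpha,r}\in U$. By (G1) this means that $X^{\alpha,r}\in U_\alpha$, a
statement that does not depend on the generic filter on $\PP^\alpha$.
\end{proof}

Call a family of names \emph{$\delta$-closed} if it contains $\omega$ and is
closed under finite intersections and under the operations
$X\mapsto X^{\alpha,r}$ with $\alpha\ge\delta$ and $r\in\PP^\alpha$.

\begin{lemma}\label{lem:up}
Let $\delta<\kappa$, let $U$ be $\delta$-good and let $\cF$ be $\delta$-closed.
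If $U$ contains $X^{\delta,r}$ for all $X\in\cF$ and $r\in\PP^\delta$, then there
is a good $U'$ that contains $\cF$ and satisfies $U'_\delta=U$.
\end{lemma}

\begin{proof}
Starting from $U_\delta=U$ we construct an increasing sequence of $\alpha$-good
names $U_\alpha$, for $\delta<\alpha\le\kappa$, such that $U_\alpha$ contains all
$\alpha$-names in $\cF$. Note that then $U_\beta$ contains $X^{\beta,r}$ for all
$X\in\cF$ and $r\in\PP^\beta$, whenever $\delta\le\beta<\kappa$ and $U_\beta$ has
been constructed.

At stage $\alpha$ consider, in $V_\alpha$, the family that consists of the
members of the earlier $U_\beta$, the values of the $\alpha$-names in $\cF$ and,
if $\alpha=\beta+1$, the sets that (G2) prescribes for $c_\beta$. It suffices to
show that finite intersections from this family are infinite, for then
$U_\alpha$ can be a name for any free ultrafilter of $V_\alpha$ that extends it.

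Such an intersection contains a set $Y\cap X\cap\{n:c_\beta(n)\in D_n\}$, where
$\delta\le\beta<\alpha$, $Y\in U_\beta$, $X\in\cF$, and
$\langle D_n\rangle_n\in V_\beta$ is a sequence of dense open sets. Work in
$V_\beta$ and let $r\in\PP^\beta$. The set $Y\cap X^{\beta,r}$ belongs to
$U_\beta$, so it is infinite. For each $n$ in it, $S_n(X,\beta,r)$ meets $D_n$,
so some extension of $r$ forces $n\in X$ and $c_\beta(n)\in D_n$. By genericity
the intersection is infinite.
\end{proof}

By (P2) and (P4) the cofinite sets form a $\delta$-closed family. Therefore
every $\delta$-good name extends to a good one.

\subsection{The ultrafilter}

Let $\QQ$ be the set of all families $p$ of at most $\aleph_1$ names that are
contained in some good name, ordered by reverse inclusion.

A family of names is contained in a good name if and only if every member of the
$0$-closed family that it generates is forced to be infinite. Necessity follows
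from Lemma~\ref{lem:down}. For sufficiency note that the sets $X^{0,r}$, with
$X$ in that family, lie in $V$ and extend to a free ultrafilter there; then
apply Lemma~\ref{lem:up} with $\delta=0$. This criterion has finite character,
so the union of a chain of at most $\aleph_1$ conditions is a condition.

Let $G\times H$ be generic on $\PP\times\QQ$. Since $\PP$ is ccc, Easton's lemma
\cite[Lemma 15.19]{J} shows that every $\omega_1$-sequence of ordinals in
$V[G\times H]$ belongs to $V[G]$. In particular the two models have the same
reals and the same $\omega_1$-sequences of reals. We let $u$ be the set of
values of the names in $\bigcup H$.

If $U$ is good and $X$ is a name, let $X_U$ be the name for whichever of $X$ and
$\omega\setminus X$ belongs to $U$. If $U$ contains $p\in\QQ$ then
$p\cup\{X_U\}\in\QQ$. By genericity $u$ contains each subset of $\omega$ or its
complement. Finite intersections of members of $u$ are infinite, so $u$ is a
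free ultrafilter.

\begin{lemma}\label{lem:force}
If $(r,p)$ forces $X\in u$ and $U$ is a good name that contains $p$, then $r$
forces $X\in U$.
\end{lemma}

\begin{proof}
If $r'\le r$ forces $X\notin U$, then $(r',p\cup\{X_U\})$ forces
$\omega\setminus X\in u$.
\end{proof}

\begin{lemma}\label{lem:sat}
In $V[G\times H]$, every family of at most $\aleph_1$ internal subsets of $M$
with the finite intersection property has non-empty intersection.
\end{lemma}

\begin{proof}
Let $W_\xi$, for $\xi<\omega_1$, be $\PP$-names for sequences of subsets of
$\omega$. Assume $(r,p)$ forces that this family is closed under coordinatewise
intersections and that $\{n:W_\xi(n)\neq\emptyset\}\in u$ for all $\xi$. Choose
$\delta<\kappa$ such that $r\in\PP_\delta$ and such that the $W_\xi$ and the
members of $p$ are $\delta$-names. Take a good $U$ that contains $p$. By
Lemma~\ref{lem:force}, $r$ forces $\{n:W_\xi(n)\neq\emptyset\}\in U_\delta$ for
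all $\xi$.

Let $X_\xi=\{n:c_\delta(n)(0)\in W_\xi(n)\}/r$. If $W_\xi(n)\neq\emptyset$ then
every dense open set has an element $s$ with $s(0)\in W_\xi(n)$. So, by
genericity of $c_\delta$, the ultrafilter $U_\delta$, the sets $X_\xi$ and the
sets that (G2) prescribes for $c_\delta$ generate a free filter in
$V_{\delta+1}$. This gives a $(\delta+1)$-good name, and hence a good name, that
contains $p'=p\cup\{X_\xi:\xi<\omega_1\}$. The condition $(r,p')$ forces that
$\langle c_\delta(n)(0)\rangle_n$ represents a point of all the given internal
sets.
\end{proof}

By coding, the lemma applies to $M^3$ as well.

\subsection{Proof of Theorem~\ref{thm:con}}
\setcounter{claim}{0}

We show that $u$ is uniformizing. Let $D$ be a $(\PP\times\QQ)$-name, and let
$(r_0,p_0)$ force that $D$ is a partial function from $M^3$ to $\{0,1\}$ for
which every internal finite sequence is served. We find an extension of
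$(r_0,p_0)$ that forces the existence of a suitable $m_0$.

Take a large regular $\theta$ and $\fN\prec H(\theta)$ of cardinality
$\aleph_2$, closed under $\omega_1$-sequences, with $\omega_2\subseteq\fN$ and
with $\PP$, $\QQ$, $D$, $r_0$ and $p_0$ as elements. Then $\delta=\fN\cap\kappa$
is an ordinal below $\kappa$. Every name in $\fN$ is a $\delta$-name, and every
condition in $\QQ\cap\fN$ consists of $\delta$-names.

The sequence $c_\delta$ represents an internal finite sequence $c$. Choose
$(r,p)\le(r_0,p_0)$ and a $\PP$-name $e$ for a sequence of subsets of $\omega$
such that $(r,p)$ forces that the internal set represented by $e$ serves $c$.
Choose $A\subseteq\kappa$ of cardinality $\aleph_1$ such that $\delta\in A$,
$r\in\PP_A$, and $e$ and the members of $p$ are $A$-names. Put $R=A\cap\delta$;
we can arrange that the members of $p_0$ are $R$-names. By (P3) and
Lemma~\ref{lem:down} we may enlarge $p$ so that it is $0$-closed and still
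consists of $A$-names.

Write $r=r_-\cup r_+$ with $r_-\in\PP_R$ and $r_+\in\PP^\delta$, and let $p_-$ be
the set of $R$-names in $p$. Then $(r_-,p_-)$ extends $(r_0,p_0)$ and belongs to
$\fN$. This will be the desired extension.

Let $\cE$ be the smallest family of maps from names to names that contains the
identity and the constant maps with value in $p$, is closed under pointwise
finite intersections, and contains $X\mapsto\tau(X)^{\alpha,s}$ whenever
$\tau\in\cE$, $\alpha\ge\delta$ and $s\in\PP^\alpha$. Let $\cT$ consist of the
maps $X\mapsto\tau(X)^{\delta,s}$ with $\tau\in\cE$ and $s\in\PP^\delta$. By
(P3), each $\tau\in\cT$ sends $A$-names to $R$-names. As $p$ is $0$-closed it
follows that $\tau(\omega)\in p_-$.

\begin{claim}\label{cl:crit}
Let $U$ be good and let $E$ be a name. There is a good $U'$ that contains
$p\cup\{E\}$ and satisfies $U'_\delta=U_\delta$ if and only if $U$ contains
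$\tau(E)$ for all $\tau\in\cT$.
\end{claim}

\begin{proof}
Necessity follows from Lemma~\ref{lem:down}, since $\tau(E)$ is a $\delta$-name
for $\tau\in\cT$. For sufficiency apply Lemma~\ref{lem:up} to $U_\delta$ and
$\{\tau(E):\tau\in\cE\}$.
\end{proof}

\begin{claim}\label{cl:local}
If $Y$ is a $\delta$-name and $E\cap Y=E'\cap Y$, then
$\tau(E)\cap Y=\tau(E')\cap Y$ for all $\tau\in\cE$.
\end{claim}

\begin{proof}
This follows by induction on the construction of $\tau$, using (P2).
\end{proof}

In particular, for $r'\in\PP_\delta$ the value of $\tau(E/r')$ is that of
$\tau(E)$ if $r'\in G$, and that of $\tau(\omega)$ otherwise. So if $U$ is good
and contains $p_-$, then for $\tau\in\cT$
\begin{equation}\label{eq:slash}
U\text{ contains }\tau(E/r')\iff r'\Vdash\tau(E)\in U .
\end{equation}

Let $v=(m,t,x)$ be a triple of $\delta$-names for elements of $\omega^\omega$
and let $i\in\{0,1\}$. Define
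$$
E_i(v)=\bigl\{n:c_\delta(n)(m(n))=t(n)\text{ and }
       \bigl(x(n)\in e(n)\Leftrightarrow i=1\bigr)\bigr\}\big/r_+ .
$$
If we regard $k\in\omega^3$ as a triple of constant functions, then $E_i(k)$ is
an $A$-name. Hence for $\tau\in\cT$ the formula
$$
W^i_\tau(n)=\{k\in\omega^3:n\in\tau(E_i(k))\}
$$
defines an $R$-name $W^i_\tau$ for a sequence of subsets of $\omega^3$. Applying
Claim~\ref{cl:local} with $Y=\{n:v(n)=k\}$, for each $k$, we find that for every
$v$ as above
\begin{equation}\label{eq:W}
\tau(E_i(v))=\{n:v(n)\in W^i_\tau(n)\}.
\end{equation}

The set $\cW_i=\{W^i_\tau:\tau\in\cT\}$ consists of $R$-names, so it has at most
$\aleph_1$ elements and belongs to $\fN$. In $V[G\times H]$ let $Z_i$ be the
intersection of the internal subsets of $M^3$ represented by the members of
$\cW_i$. Let $M_R$ be the set of elements of $M$ that have a representative
in $V_R$.

\begin{claim}\label{cl:main}
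The condition $(r_-,p_-)$ forces the following for all $v=(m,t,x)\in\dom D$ and
$i\in\{0,1\}$.
\begin{itemize}
\item[(a)] If $v\in Z_i$ then $D(v)=i$.
\item[(b)] If $D(v)=i$ and $m$ exceeds all elements of $M_R$, then $v\in Z_i$.
\end{itemize}
\end{claim}

\begin{proof}
Suppose not. All parameters of the claim belong to $\fN$. So in $\fN$ there are
a condition $(r',q)\le(r_-,p_-)$, an $i$, and a triple $v=(m,t,x)$ of
$\PP$-names such that $(r',q)$ forces that $v$ represents a counterexample to
(a), or forces that it represents one to (b). Then $r'\in\PP_\delta$, and $v$
and $q$ consist of $\delta$-names. Fix a good $U$ that contains $q$. Every good
$U'$ with $U'_\delta=U_\delta$ also contains $q$.

\smallskip
\emph{Case} (a). Here $(r',q)$ forces $v\in Z_i$ and $D(v)=1-i$. By
\eqref{eq:W} and Lemma~\ref{lem:force}, $r'$ forces $\tau(E_i(v))\in U$ for all
$\tau\in\cT$. By \eqref{eq:slash} and Claim~\ref{cl:crit} the family
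$q'=p\cup q\cup\{E_i(v)/r'\}$ is in $\QQ$. The condition $(r'\cup r_+,q')$
extends both $(r,p)$ and $(r',q)$, and it forces $E_i(v)\in u$. So it forces
that $c(m)=t$, and that $x\in e$ if and only if $i=1$. As $e$ serves $c$, it
forces $D(v)=i$, a contradiction.

\smallskip
\emph{Case} (b). Here $(r',q)$ forces that $D(v)=i$ and that $m$ exceeds all
elements of $M_R$. We may also assume that for some fixed $\tau_0\in\cT$ it
forces $\{n:v(n)\in W^i_{\tau_0}(n)\}\notin u$. By \eqref{eq:W} and
Lemma~\ref{lem:force} we then have
\begin{equation}\label{eq:notin}
r'\Vdash\tau_0(E_i(v))\notin U .
\end{equation}

Put $E=\{n:c_\delta(n)(m(n))=t(n)\}/r'$, which is a $(\delta+1)$-name. Let $\cF$
be the family of all names that are forced to include some $X\cap E\cap Y$,
where $X\in p$ and $Y$ is a $\delta$-name contained in $U$. We verify that
Lemma~\ref{lem:up} applies to $\cF$ and $U_\delta$. The family is closed under
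finite intersections. By (P1) we need only apply the operations to the names
$X\cap E\cap Y$ themselves.

If $\alpha>\delta$ then $(X\cap E\cap Y)^{\alpha,s}=X^{\alpha,s}\cap E\cap Y$ by
(P2), and this belongs to $\cF$ because $X^{\alpha,s}\in p$.

Now let $\alpha=\delta$. For $n\in X^{\delta,s}$ let $\ell(n)$ be the least
length of a node above which $S_n(X,\delta,s)$ is dense, and let $\ell(n)=0$ for
the other $n$. By (P3) the function $\ell$ has an $R$-name. So by
Lemma~\ref{lem:force} the name $L=\{n:\ell(n)\le m(n)\}/r'$ is contained in $U$.
If $r'\in G$ then
$$
S_n(X\cap E,\delta,s)=\{\sigma\in S_n(X,\delta,s):\sigma(m(n))=t(n)\}.
$$
For $n\in X^{\delta,s}\cap L$ this set is somewhere dense, because a node of
length at most $m(n)$ has an extension with value $t(n)$ at $m(n)$. If
$r'\notin G$ then $E=\omega$. In either case
$$
(X\cap E\cap Y)^{\delta,s}\supseteq X^{\delta,s}\cap L\cap Y .
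$$
Since $X^{\delta,s}\in p_-\subseteq q$, the right-hand side is a $\delta$-name
contained in $U$. So the left-hand side belongs to $\cF$ and is contained in
$U_\delta$, as required.

Lemma~\ref{lem:up} gives a good $U'$ with $U'_\delta=U_\delta$ that contains
$q'=p\cup q\cup\{E\}$. The condition $(r'\cup r_+,q')$ forces that $c(m)=t$, that
$D(v)=i$ and that $e$ serves $c$. So it forces $E_i(v)\in u$. By
Lemma~\ref{lem:force}, $r'\cup r_+$ forces $E_i(v)\in U'$. Because
$E_i(v)=\omega$ when $r_+\notin G$, it follows that $U'$ contains $E_i(v)/r'$.
By Claim~\ref{cl:crit} and \eqref{eq:slash}, $r'$ forces
$\tau_0(E_i(v))\in U$. This contradicts \eqref{eq:notin}.
\end{proof}

To finish, assume $(r_-,p_-)\in G\times H$. The set $M_R$ has at most $\aleph_1$
elements, so by Lemma~\ref{lem:sat} some $m_0\in M$ exceeds all of them. Let
$\Omega$ be an internal subset of $\{(m,t,x)\in\dom D:m\ge m_0\}$. By
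Claim~\ref{cl:main},
$$
\Omega\cap Z_i=\{v\in\Omega:D(v)=i\}\qquad\text{for }i=0,1 .
$$
In particular $\Omega\cap Z_0\cap Z_1=\emptyset$. Each $Z_i$ is the intersection
of at most $\aleph_1$ internal sets. By Lemma~\ref{lem:sat} there is therefore
an internal $W\supseteq Z_1$ with $\Omega\cap Z_0\cap W=\emptyset$. Then
$\{v\in\Omega:D(v)=1\}=\Omega\cap W$, so $D$ is internal on $\Omega$.\qed

\section{Remarks}

The witnesses to $s^*(\II_u)\neq0$ in \cite{HS} were assembled from the graph of
a fixed-point free self-map of $\II_u$. Theorem~\ref{thm:fpp} shows that no such
construction can work for all $u$ in $\ZFC$. For uniformizing $u$ the continuum
$\II_u$ has all spans nonzero, although the graph of every continuous self-map
meets the diagonal.

The only use of $\CH$ in the construction of that self-map is
\cite[Theorem~5.1]{HS}, which says that a certain layer $L$ of $\II_u$ is a
retract of the interval $[L,1_u]$. That theorem is therefore not provable in
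$\ZFC$: it fails for uniformizing $u$.

The original aim of \cite{HS} was to look for counterexamples to Lelek's
conjecture near $\Hstar$. There are none in $\beta\HH$, for any of the six
spans. A non-degenerate subcontinuum of $\beta\HH$ is an arc in $\HH$, or is
contained in $\Hstar$, or contains $\Hstar$. In the last two cases
Theorem~\ref{thm:Fspace} applies.

\section{Questions}

The statement that no $\II_u$ has the fixed-point property follows from $\CH$
and fails in our model. We do not know its exact strength.

\begin{question}
If no $\II_u$ has the fixed-point property, does $\CH$ follow?
\end{question}

The ultrafilter of Section~\ref{sec:nofpp} was built for the purpose. One would
like to know whether a familiar kind of ultrafilter will do.

\begin{question}
Can one prove in $\ZFC$ that $\II_u$ lacks the fixed-point property whenever $u$
is a Fubini product of two free ultrafilters?
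\end{question}

\end{document}
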